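\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cc}{\operatorname{cc}}

\title[A short proof of Kohayakawa's conjecture]{A short proof of Kohayakawa's conjecture and sharp bounds for clique coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Join each $s$-subset of $[2s]$ to the $(s-1)$-subsets disjoint from it, and let $w(s)$ be the largest number of $s$-subsets on an induced path of the resulting graph. Ning recently proved Kohayakawa's conjecture $\sup_s w(s)^{1/s}=4$ by showing that $w(s)\ge4^s/(2048s^{5/2})$ for $s\ge6$. We give a short, explicit and self-contained proof of the stronger inequality
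\[
 w(k+3)\ge\binom{2k}{k}\qquad(k\ge1),
\]
which determines $w(s)$ up to a constant factor. It follows that the clique covering numbers of the complements of the $n$-vertex path and cycle are both
\[
 \log_2n+\frac12\log_2\log_2n+O(1).
\]
This answers two questions of Ning.
\end{abstract}

\maketitle

\section{Introduction}

We consider only finite simple graphs, and write $[r]=\{1,\ldots,r\}$. The \emph{clique covering number} $\cc(G)$ is the least number of cliques of $G$ that together contain all its edges. The complement of $G$ is $\overline G$, and $P_n$ and $C_n$ are the $n$-vertex path and cycle.

In 1985, de Caen, Gregory, and Pullman~\cite{dCGP} placed $\cc(\overline{P_n})$ and $\cc(\overline{C_n})$ between $\log_2n+\frac12\log_2\log_2n-O(1)$ and $2\log_2n+O(1)$. They expected the lower bound to have the correct leading term.

\begin{conjecture}[de Caen--Gregory--Pullman~\cite{dCGP}]\label{conj:dcgp}
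Both $\cc(\overline{P_n})$ and $\cc(\overline{C_n})$ equal $(1+o(1))\log_2n$.
\end{conjecture}

Upper bounds can be obtained from induced paths in the Kneser graph $KG(n,r)$, in which two $r$-subsets of $[n]$ are adjacent when they are disjoint. The paths of Alles and Poljak~\cite{AllesPoljak} lower the leading coefficient from $2$ to $1.695$, and those of Kohayakawa~\cite{Kohayakawa} lower it to $1.459$. Kohayakawa worked with the bipartite graph $G_s$ that joins each $s$-subset of $[2s]$ to the $(s-1)$-subsets disjoint from it. Write $w(s)$ for the largest number of $s$-subsets on an induced path of $G_s$. His recursion reduces Conjecture~\ref{conj:dcgp} to the following statement; see~\cite{Ning} for its history.

\begin{conjecture}[Kohayakawa~\cite{Kohayakawa}]\label{conj:k}
$\sup_{s\ge1}w(s)^{1/s}=4$.
\end{conjecture}

Ning~\cite{Ning} recently proved both conjectures. He showed that
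\begin{equation}\label{eq:ning}
\begin{aligned}
 w\bigl(k+\lceil\log_2(4k-3)\rceil+1\bigr)&\ge\binom{2k}{k}&&(k\ge2),\\
 w(s)&\ge\frac{4^s}{2048s^{5/2}}&&(s\ge6),
\end{aligned}
\end{equation}
and deduced that both covering numbers are at most $\log_2n+\frac52\log_2\log_2n+O(1)$. We give a shorter proof of these results, which also yields sharp estimates.

\begin{theorem}\label{thm:w}
For all $s\ge4$,
\[
 \frac{4^s}{128\sqrt s}\le w(s)\le\frac{4^s}{\sqrt{2s}}.
\]
\end{theorem}

\begin{theorem}\label{thm:cc}
Both $\cc(\overline{P_n})$ and $\cc(\overline{C_n})$ equal
\[
 \log_2n+\frac12\log_2\log_2n+O(1).
\]
\end{theorem}

We borrow from~\cite{Ning} the idea of running through a list of $k$-sets, coloring its steps, and recording the current color on extra points. There the list is an arbitrary Hamilton path of a Johnson graph, supplied by a theorem of Alspach~\cite{Alspach}. The $4k-3$ colors come from the degeneracy of an auxiliary graph, they are encoded and linked in a hypercube of growing dimension, and a monotonicity lemma covers the values of $s$ that are missed.

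Our observation is that, for one explicit list, nine colors suffice and can be read off from the sets themselves. Six extra points then serve for every $k$, and none of the tools just listed is needed. The list is the classical revolving-door Gray code~\cite{TangLiu,NijenhuisWilf} (see also~\cite{Mutze}), with one of its initial cases cut down to two terms. Our proof of Theorem~\ref{thm:cc} also dispenses with Kohayakawa's recursion and with the Lov\'asz local lemma, on which the two derivations in~\cite{Ning} rely.

Theorem~\ref{thm:w} says that an induced path can visit a constant proportion of the vertices of $G_s$. The corresponding fact for the hypercube is the snake-in-the-box theorem of Evdokimov~\cite{Evdokimov}; see also Wojciechowski~\cite{Woj}. We do not use it.

Section~\ref{sec:prelim} fixes notation and recalls some standard facts. Section~\ref{sec:main} contains the construction and proves Theorem~\ref{thm:w} and~\eqref{eq:ning}. Theorem~\ref{thm:cc} is deduced in Section~\ref{sec:cons}, and Section~\ref{sec:remarks} records what remains open.

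\section{Preliminaries}\label{sec:prelim}

We identify a subset of $[n]$ with its characteristic word in $\{0,1\}^n$. The \emph{weight} of a word is its number of ones, and exponents denote repetition, so that $1^20^3=11000$. A \emph{step} of a list of words is a pair of consecutive words. These two words are the \emph{ends} of the step, and their union as sets is its \emph{union}.

Replacing each $(s-1)$-set by its complement turns $G_s$ into the inclusion graph between the $s$-subsets and the $(s+1)$-subsets of a $2s$-set. We use this description in Section~\ref{sec:main}. We also use the standard estimates
\begin{equation}\label{eq:binom}
 \binom{2k}{k}\ge\frac{4^k}{2\sqrt k},
 \qquad
 \binom{r}{\lfloor r/2\rfloor}\le\frac{2^r}{\sqrt r}
 \qquad(k,r\ge1).
\end{equation}

The next two results are needed only in Section~\ref{sec:cons}.

\begin{proposition}[Erd\H{o}s--Goodman--P\'osa~\cite{EGP}]\label{prop:egp}
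We have $\cc(\overline G)\le r$ if and only if the vertices of $G$ can be assigned subsets of $[r]$ so that two distinct vertices are adjacent in $G$ exactly when their sets are disjoint.
\end{proposition}

\begin{theorem}[Sperner~\cite{Sperner}]\label{thm:sperner}
A family of subsets of $[r]$, none containing another, has at most $\binom r{\lfloor r/2\rfloor}$ members.
\end{theorem}

\section{Kohayakawa's conjecture}\label{sec:main}

We prove Theorem~\ref{thm:w} in the following stronger form.

\begin{theorem}\label{thm:main}
For every $k\ge1$,
\[
 w(k+3)\ge\binom{2k}{k}.
\]
\end{theorem}

For $0\le k<n$, define a list $L(n,k)$ of words of length $n$ and weight $k$ by
\begin{align*}
 L(n,0)&=(0^n),\\
 L(n,n-1)&=(1^{n-1}0,\ 1^{n-2}01)&&(n\ge2),\\
 L(n,k)&=\bigl(L(n-1,k)\,0,\ \overleftarrow{L(n-1,k-1)}\,1\bigr)&&(1\le k\le n-2).
\end{align*}
Here the arrow reverses the order of a list, and a letter written after a list is appended to each of its words. The two parts in the last line differ in their final letter, so no word is repeated. For example,
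\[
 L(4,2)=(1100,\ 1010,\ 0011,\ 0101,\ 1001).
\]

\begin{lemma}\label{lem:list}
For $1\le k<n$, the list $L(n,k)$
\begin{enumerate}[label=\textup{(\roman*)}]
\item starts with $1^k0^{n-k}$ and ends with $1^{k-1}0^{n-k}1$;
\item has at least $\binom{n-1}{k}$ steps;
\item contains no word with a prefix $1^c011$, where $c\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $k=n-1$ is clear. For $k\le n-2$ we use induction on $n$, noting that $L(n-1,0)$ is the single word $0^{n-1}$. Item (i) is immediate from the recursion. The first part of the list has at least $\binom{n-2}{k}$ steps. The second has at least $\binom{n-2}{k-1}$ words, each of which adds one more step. This gives (ii). Finally, every word has at least two zeros, so a prefix $1^c011$ would be a proper prefix. It would then already occur in $L(n-1,k)$ or $L(n-1,k-1)$, which proves (iii).
\end{proof}

For $k\ge1$, exactly one step of $L(n,k)$ is not inherited from a list of shorter words. Call it the \emph{new step}. If $k=n-1$, its union is $1^n$. Otherwise, by (i), it joins $1^{k-1}0^{n-k-1}10$ to $1^{k-2}0^{n-k}11$ (to $0^{n-1}1$ if $k=1$), and its union is $1^{k-1}0^{n-k-1}11$.

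Unwinding the recursion, we see that every step of $L(n,k)$ is obtained from the new step of some $L(m,j)$ by appending the same word to both ends. Call the union of that new step the \emph{head}, and the appended word the \emph{tail}. The union of the step is its head followed by its tail, and has weight $k+1$. The head has length $m$ and weight $j+1$, so the head and tail together determine the step.

Each head has the form
\[
 1^a\quad(\text{in which case we put }b=0)
 \qquad\text{or}\qquad
 1^a0^b11\quad(b\ge1).
\]
In both cases $a$ is the number of leading ones in the union of the step. Indeed, in the first case the tail is empty or starts with $0$, because the recursion uses $L(a,a-1)$ only in the first part of $L(a+1,a-1)$. Give the step the \emph{color} $(\alpha,\beta)\in\{0,1,2\}^2$, where
\[
 \alpha\equiv a\pmod 3,
 \qquad
 \beta=\begin{cases}
 0&\text{if $b=0$},\\
 1&\text{if $b$ is odd},\\
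 2&\text{if $b$ is even and positive}.
 \end{cases}
\]

\begin{lemma}\label{lem:color}
Let $e$ and $e'$ be steps of $L(n,k)$ with the same color. If an end of $e$ is contained in the union of $e'$, then $e=e'$.
\end{lemma}

\begin{proof}
Let $x$ be that end. Let $y,y'$ be the unions of $e,e'$, and let $(a,b),(a',b')$ be the parameters of their heads. Each of $y,y'$ arises from $x$ by changing one $0$ to $1$.

Suppose that $x$ has exactly $c$ leading ones. Since $x$ does not begin with $1^c011$, both $a$ and $a'$ lie in $\{c,c+1,c+2\}$. They are congruent modulo $3$, so $a=a'$.

If $b\ne b'$, then $b$ and $b'$ are positive and differ by at least $2$. The last two ones of the shorter head then occupy positions where the longer head has zeros. This is impossible, since $y$ and $y'$ each have only one element outside $x$.

Thus the heads are equal. The element of $y\setminus x$ lies in the head of $e$, so it also belongs to $y'$. Hence $y=y'$, the tails are equal too, and $e=e'$.
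\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $L(2k,k)=(x_0,\ldots,x_N)$, and let $e_i$ be the step from $x_{i-1}$ to $x_i$, with union $y_i$. By Lemma~\ref{lem:list}(ii), we have $2N\ge2\binom{2k-1}{k}=\binom{2k}{k}$.

Add six new points $u_0,u_1,u_2,v_0,v_1,v_2$ to $[2k]$, and put
\[
 U=\{u_0,u_1,u_2\},\qquad U_\beta=U\cup\{v_\beta\}.
\]
If $e_i$ has color $(\alpha,\beta)$, its \emph{tag} is the $3$-set $T_i=U_\beta\setminus\{u_\alpha\}$. The tag determines the color and is never equal to $U$. By Lemma~\ref{lem:color}, consecutive steps have different tags. If $e_i$ and $e_{i+1}$ have colors $(\alpha,\beta)$ and $(\alpha',\beta')$, link their tags by the path
\begin{equation}\label{eq:link}
 T_i,\ U_\beta,\ T_{i+1}\quad\text{if }\beta=\beta',
 \qquad
 T_i,\ U_\beta,\ U,\ U_{\beta'},\ T_{i+1}\quad\text{if }\beta\ne\beta'.
\end{equation}
In either path, each $4$-set contains its two neighbors and no other $3$-set of the path.

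Now replace each step $e_i$ by
\[
 x_{i-1}\cup T_i,\quad y_i\cup T_i,\quad x_i\cup T_i.
\]
For $1\le i<N$, continue from $x_i\cup T_i$ to $x_i\cup T_{i+1}$ along~\eqref{eq:link}, with $x_i$ added to every set. This gives a walk in the inclusion graph $G_{k+3}$. Its $(k+3)$-sets have the form $x_j\cup S$, where $S$ is $U$ or the tag of a step with end $x_j$. They are distinct, and there are at least $2N$ of them. We check that each $(k+4)$-set of the walk contains only its two neighbors among these sets.

If $x_j\cup S\subseteq x_i\cup U_\beta$, then $j=i$. So $S$ lies on the path~\eqref{eq:link} used at $x_i$, and is a neighbor of $U_\beta$ there.

If $x_j\cup S\subseteq y_i\cup T_i$, then $S=T_i$ and $x_j\subseteq y_i$. So $x_j$ is an end of a step with the same color as $e_i$. By Lemma~\ref{lem:color}, that step is $e_i$, and $j\in\{i-1,i\}$.

In particular, the $(k+4)$-sets are distinct, and the walk is an induced path. Therefore $w(k+3)\ge2N\ge\binom{2k}{k}$.
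\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:w}]
For $s\ge4$, Theorem~\ref{thm:main} and~\eqref{eq:binom} give
\[
 \frac{4^s}{128\sqrt s}\le\binom{2s-6}{s-3}\le w(s)\le\binom{2s}{s}\le\frac{4^s}{\sqrt{2s}}.\qedhere
\]
\end{proof}

Thus $w(s)^{1/s}\to4$. Since $w(s)<4^s$ for every $s\ge1$, Conjecture~\ref{conj:k} follows. The second inequality in~\eqref{eq:ning} is weaker than Theorem~\ref{thm:w}. The first follows from Theorem~\ref{thm:main}, because $w(k+h)\ge\binom{2(k+h-3)}{k+h-3}\ge\binom{2k}{k}$ for every $h\ge3$.

\section{Consequences for odd graphs and clique coverings}\label{sec:cons}

We first transfer the path to the odd graph $KG(2r+1,r)$.

\begin{corollary}\label{cor:odd}
For $r\ge5$, the graph $KG(2r+1,r)$ has an induced path with at least $\binom{2r-8}{r-4}\ge4^r/(512\sqrt r)$ vertices.
\end{corollary}

\begin{proof}
Put $s=r-1$, and view $G_s$ as a disjointness graph again. Add the point $2s+1$ to every $s$-set, and the points $2s+2$ and $2s+3$ to every $(s-1)$-set. The results are distinct $r$-subsets of $[2r+1]$. Sets from the same class now intersect, while intersections between the classes are unchanged. So $G_s$ is an induced subgraph of $KG(2r+1,r)$. Apply Theorem~\ref{thm:main} with $k=r-4$, and then~\eqref{eq:binom}.
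\end{proof}

The lower bound and the passage from paths to cycles in the next proof are results of de Caen, Gregory, and Pullman~\cite{dCGP}. We include short arguments for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:cc}]
Let $n\ge4$, and let $k$ be least with $\binom{2k}{k}\ge n$. Then $k\ge2$ and
\[
 n>\binom{2k-2}{k-1}\ge\frac{4^{k-1}}{2\sqrt k},
\]
so $2k<\log_2n+\frac12\log_2k+3$. In particular, $k=O(\log n)$. By Corollary~\ref{cor:odd}, the graph $KG(2k+9,k+4)$ contains an induced $P_n$. Proposition~\ref{prop:egp} gives
\[
 \cc(\overline{P_n})\le2k+9\le\log_2n+\frac12\log_2\log_2n+O(1).
\]

For the lower bound, put $r=\cc(\overline{P_n})$, and let $A_1,\ldots,A_n\subseteq[r]$ represent $P_n$ as in Proposition~\ref{prop:egp}. Suppose that $A_i\subseteq A_j$ with $1<j<n$. Then $A_i$ is disjoint from $A_{j-1}$ and $A_{j+1}$. Hence $i$ is within distance $1$ of both $j-1$ and $j+1$, so $i=j$. Theorem~\ref{thm:sperner}, applied to $A_2,\ldots,A_{n-1}$, now gives $n-2\le2^r/\sqrt r$. Thus $r\ge\log_2(n-2)$, and
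\[
 r\ge\log_2(n-2)+\frac12\log_2r\ge\log_2n+\frac12\log_2\log_2n-O(1).
\]

For cycles, it suffices to show that
\[
 \cc(\overline{P_n})\le\cc(\overline{C_{n+1}})\le\cc(\overline{P_n})+2.
\]
The first inequality holds because $P_n$ is an induced subgraph of $C_{n+1}$. For the second, take two new points $z_0,z_1$. For $1<i<n$, add $z_0$ to $A_i$ if $i$ is even, and add $z_1$ if $i$ is odd. Together with $A_{n+1}=\{z_0,z_1\}$, these sets represent $C_{n+1}$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Ning~\cite[Section~6]{Ning} asked whether some constant $C$ satisfies $w(k+C)\ge\binom{2k}{k}$ for all large $k$. Theorem~\ref{thm:main} shows that $C=3$ works. The value $C=0$ does not, since $w(k)\le\binom{2k}{k-1}+1<\binom{2k}{k}$ for $k\ge2$. We have not decided the cases $C=1$ and $C=2$.

He also asked whether
\[
 \frac{\cc(\overline{P_n})-\log_2n}{\log_2\log_2n}
\]
and its analogue for cycles converge. By Theorem~\ref{thm:cc}, both tend to $1/2$. The exact values of the two covering numbers for general $n$ remain open.

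\section*{Declaration on the use of AI}
The arguments and the text of this paper were produced by an AI system. No proof relies on a computer calculation.

\end{document}
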